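\documentclass{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\set}[1]{\mathbf #1}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}

\title{The Gamma class, zeta values and the asymptotics of tautological integrals on the Hilbert schemes of points on a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X$ be a smooth projective surface. Okounkov has attached $q$-series to $X$ by integrating tautological classes against the total Chern class of the Hilbert schemes $X^{[n]}$.

We determine in closed form the leading term at $q = 1$ of all these series and of all their connected parts, with no assumption on the canonical class. The answer is the formula of Eskin and Okounkov for coverings of a torus, with $\pi z/\sin \pi z$ replaced by a twist of the Gamma class of $X$. In particular, only polynomials in Riemann zeta values occur.

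As a consequence, the Gamma class is a limit of normalised intersection numbers on the $X^{[n]}$ whenever $X$ has positive Euler number. We also obtain the limit shape and the Gaussian fluctuations of the Nekrasov--Okounkov measure for every Jack parameter.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Preface}

Let $X$ be a connected smooth projective surface over the complex numbers, and let $X^{[n]}$ be its Hilbert scheme of $n$ points. A line bundle $L$ on $X$ induces a tautological bundle $L^{[n]}$ of rank $n$ on $X^{[n]}$. In~\cite{okounkov}, A.~Okounkov considered the series
\begin{equation}
\label{okseries}
\frac{\sum_{n \ge 0} q^n \int_{X^{[n]}} \ch_{l_1}(L_1^{[n]}) \cdots \ch_{l_r}(L_r^{[n]}) \, c(T_{X^{[n]}})}
{\sum_{n \ge 0} q^n \int_{X^{[n]}} c(T_{X^{[n]}})}
\end{equation}
and conjectured that they are multiple $q$-zeta values of weight $\sum_i (l_i + 2)$. The conjecture predicts that their leading terms at $q = 1$ are multiple zeta values, but it does not say which ones. One is thus led to the problem of calculating these leading terms. A finer problem is to do the same for the connected parts of the series, in which the first $r - 1$ orders cancel.

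The model for such a calculation is due to A.~Eskin and A.~Okounkov (\cite{eo}; see also~\cite{cmz}). They found the leading terms of the connected series for the uniform measure on partitions and deduced from them the volumes of the strata of abelian differentials. In the language of Hilbert schemes, theirs is the case of the Euler class on the affine plane with a torus action that preserves the symplectic form.

The series are quasimodular in that case, and they remain so whenever the canonical class $K_X$ vanishes. This was shown by E.~Carlsson for the plane (\cite{carlsson}), and by V.~Alekseev, A.~Chakravarty, D.~Choi and S.~Xu (\cite{accx}) and Z.-L.~Wang and J.~Zhou (\cite{wz}) for projective surfaces. In general, quasimodularity is lost. Series of low order have been calculated, see~\cite{okounkov} and~\cite{qy}. For recent work on the conjecture, we refer to~\cite{mozgovoy} and~\cite{wz}. The terms that $K_X$ adds to the Chern character operators have been determined by W.-P.~Li and Z.~Shi (\cite{ls}) as iterated sums over set partitions. To our knowledge, however, no general formula for the leading terms has been found when $K_X \neq 0$.

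In this article, we solve both problems for all surfaces. The answer is expressed by the Gamma class of $X$, which is known from mirror symmetry (\cite{libgober}, \cite{ggi}). Okounkov's conjecture itself is neither used nor proved here.

We work on the affine plane, where the Chern class carries a parameter $m$. As in~\cite{carlsson}, the series are traces against the vertex operator of Carlsson and Okounkov (\cite{co}). We expand them into sums over lattice paths with paired steps by means of the Lax operator of M.~Nazarov and E.~Sklyanin (\cite{ns}). Expansions of this kind were introduced for Jack measures by A.~Moll (\cite{moll}). In the limit, every term becomes the product of an integral that does not involve $m$ and of a multiple harmonic sum. None of the integrals has to be evaluated: for one value of $m$ only the empty subscheme contributes, and this determines all the combinations of them that we need. The argument also gives a new proof of the formula of Eskin and Okounkov.

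\subsection{The Theorem}

\paragraph{The setting.}
Let $x_1$ and $x_2$ be the Chern roots of $T_X$, let $c_1 = x_1 + x_2$, and let $\chi$ be the Euler number of $X$. By $\mathcal I$ we denote the universal ideal sheaf on $X^{[n]} \times X$. For $\gamma \in H^*(X, \set Q)$ and $k \ge 0$, we set
\[
I_k(\gamma) := \pr_{1*}\left(\ch_k(\mathcal I) \cup \pr_2^* \gamma\right) \in H^*(X^{[n]}, \set Q).
\]
For a polynomial $\Phi$ in these classes, we write
\[
\av\Phi := \frac 1 {Z(q)} \sum_{n \ge 0} q^n \int_{X^{[n]}} \Phi \, c(T_{X^{[n]}}),
\qquad
Z(q) := \sum_{n \ge 0} \chi(X^{[n]}) \, q^n.
\]
The connected series $\av{\Phi_1; \ldots; \Phi_r}$ are the cumulants of this average, see~\eqref{cumulant}.

The twisted Gamma class of $X$ is the power series
\[
\Gamma_X(z) := \frac{\Gamma(1 + z x_1) \, \Gamma(1 + z x_2)}{\Gamma(1 - z) \, \Gamma(1 + z + z c_1)} \in H^*(X, \set R)[[z]].
\]
Finally, given a power series $R$ in one variable, we define a power series in $z_1, \dots, z_r$ by
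\[
\cE_r[R] := z_1 \cdots z_r \sum_{\cB} (-1)^{r - \abs\cB} \, (z_1 + \dots + z_r)^{\abs\cB - 2} \prod_{B \in \cB} z_B^{\abs B - 1} R(z_B).
\]
Here $\cB$ runs through the set partitions of $\{1, \dots, r\}$, and $z_B := \sum_{i \in B} z_i$. In particular, $\cE_1[R] = R(z_1)$.

\paragraph{Theorem.}
Let $\gamma_1, \dots, \gamma_r \in H^*(X, \set Q)$ be algebraic classes, let $k_1, \dots, k_r \ge 2$, and set $k := \sum_i k_i$. Then $\av{I_{k_1}(\gamma_1); \ldots; I_{k_r}(\gamma_r)}$ converges for $\abs q < 1$, and with $q = e^{-h}$ we have
\[
\lim_{h \to 0^+} h^{k - r + 1} \av{I_{k_1}(\gamma_1); \ldots; I_{k_r}(\gamma_r)}
= [z_1^{k_1} \cdots z_r^{k_r}] \int_X \gamma_1 \cdots \gamma_r \, \cE_r[\Gamma_X].
\]
The limit is a polynomial over $\set Q$ in $\zeta(2), \zeta(3), \zeta(4), \dots$, homogeneous of weight $k - 2r + 2$.

\paragraph{First corollary.}
Multiplied by $(1 - q)^{\sum_i (l_i + 2)}$, the series~\eqref{okseries} tends to $w_{l_1} \cdots w_{l_r}$ as $q \to 1^-$, where
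\[
\sum_{l \ge 0} w_l \, z^l = \frac{\sin \pi z}{\pi z} \left(\zeta(2) \, \chi + \frac{\Psi'(z) - \Psi(z)^2 - \zeta(2)}{2} \, K_X^2\right)
\]
and $\Psi(z) := \sum_{j \ge 2} (-1)^j \zeta(j) \, z^{j - 1}$.

\paragraph{Second corollary.}
Assume that $\chi > 0$. In the situation of the theorem, we have
\[
\lim_{n \to \infty} \left(\frac{\zeta(2) \, \chi}{n}\right)^{k/2}
\frac{\int_{X^{[n]}} I_{k_1}(\gamma_1) \cdots I_{k_r}(\gamma_r) \, c(T_{X^{[n]}})}{\chi(X^{[n]})}
= \prod_{i = 1}^r \, [z^{k_i}] \int_X \gamma_i \, \Gamma_X(z).
\]

These three statements are proved in Section~4. The equivariant form of the theorem is formula~\eqref{plane}.

\section{Preliminaries}

\subsection{Notation}

\paragraph{Coefficients.}
The coefficient of a monomial $z^k$ in a power series $f$ is written $[z^k] f$.

\paragraph{Partitions.}
We identify a partition $\lambda$ with its Young diagram. For the cell $w$ in row $i$ and column $j$, let $a(w)$ be its arm length and $l(w)$ its leg length. Given parameters $\epsilon_1$ and $\epsilon_2$, its \emph{content} is
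\[
c(w) := (j - 1) \, \epsilon_1 + (i - 1) \, \epsilon_2.
\]
Throughout, we use the abbreviations
\[
\alpha := - \epsilon_1 \epsilon_2 \qquad \text{and} \qquad b := \epsilon_1 + \epsilon_2.
\]
The functions $M_k$ on the set of partitions are defined by
\begin{equation}
\label{moments}
\sum_{k \ge 0} M_k(\lambda) \frac{s^k}{k!} = 1 - (1 - e^{s \epsilon_1}) (1 - e^{s \epsilon_2}) \sum_{w \in \lambda} e^{s \, c(w)}.
\end{equation}

\paragraph{Cumulants.}
Let $\av\cdot$ be a linear functional on a commutative algebra with $\av 1 = 1$. Its cumulants are the multilinear forms determined recursively by
\begin{equation}
\label{cumulant}
\av{\Phi_1 \cdots \Phi_r} = \sum_{\cB} \prod_{\{i_1, \dots, i_p\} \in \cB} \av{\Phi_{i_1}; \ldots; \Phi_{i_p}}.
\end{equation}
For $r \ge 2$, they do not change when a constant is added to an argument. They are additive on sums of independent variables.

\subsection{The Hilbert scheme of points on a surface}

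\paragraph{Euler numbers.}
By a result of L.~G\"ottsche (\cite{goettsche}), we have $Z(q) = \prod_{j \ge 1} (1 - q^j)^{-\chi}$.

\paragraph{Universality.}
Fix $l_1, \dots, l_r \ge 0$. The series $\langle\ch_{l_1}(L_1^{[n]}); \ldots; \ch_{l_r}(L_r^{[n]})\rangle$ is a linear form in the numbers
\begin{equation}
\label{numbers}
K_X^2, \quad \chi, \quad K_X L_i, \quad L_i L_j,
\end{equation}
whose coefficients lie in $\set Q[[q]]$ and depend neither on $X$ nor on the $L_i$. This is the universality theorem of G.~Ellingsrud, L.~G\"ottsche and M.~Lehn (\cite[Theorems~4.1 and~4.2]{egl}). For the form stated here, see~\cite[Theorem~1.2]{wz}.

\paragraph{Localisation.}
Let the two-dimensional torus act on $\set C^2$ with tangent weights $\epsilon_1$ and $\epsilon_2$. The fixed points of the Hilbert schemes are the monomial ideals, which are indexed by partitions. The tangent weights at $\lambda$ are
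\[
t_w := (a(w) + 1) \, \epsilon_1 - l(w) \, \epsilon_2 \quad \text{and} \quad t'_w := b - t_w, \qquad w \in \lambda,
\]
see~\cite{es}. By the Koszul resolution of the origin, $\ch_k(\mathcal I)$ restricts to $(-1)^k M_k(\lambda)/k!$ at the point $(\lambda, 0)$.

Let $m$ be a further parameter. For a function $f$ on partitions, we set
\begin{equation}
\label{average}
\av f := \frac{\sum_\lambda q^{\abs\lambda} \, \omega_\lambda \, f(\lambda)}{\sum_\lambda q^{\abs\lambda} \, \omega_\lambda},
\qquad
\omega_\lambda := \prod_{w \in \lambda} \frac{(m + t_w) (m + t'_w)}{t_w \, t'_w}.
\end{equation}
For $m = 1$, this is the equivariant analogue of the average in the introduction.

Every non-empty partition has a cell with $t_w = \epsilon_1$. Hence
\begin{equation}
\label{trivial}
\av f = f(\emptyset) \qquad \text{for $m = -\epsilon_1$.}
\end{equation}

\subsection{Jack symmetric functions}

\paragraph{The Fock space.}
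In this subsection, let $\alpha > 0$ and $(\epsilon_1, \epsilon_2) = (\alpha, -1)$, so that $b = \alpha - 1$. The Jack functions $J_\lambda$ to the parameter $\alpha$ (\cite{macdonald}) form a basis of $\Lambda := \set C[p_1, p_2, \dots]$, where $\deg p_j = j$. For $j \ge 1$, we consider the operators
\[
\fa_j := p_j \qquad \text{and} \qquad \fa_{-j} := \alpha \, j \, \frac{\partial}{\partial p_j}.
\]
Thus $[\fa_{j'}, \fa_j] = \alpha \, j \, \delta_{j + j', 0}$. We also set $\fa_0 := 1$.

\paragraph{The vertex operator.}
Let
\[
W := \exp\Big(- m \sum_{j \ge 1} \frac{\fa_j}{\alpha j}\Big) \exp\Big((m + b) \sum_{j \ge 1} \frac{\fa_{-j}}{\alpha j}\Big).
\]
We need the diagonal case of the theorem of Carlsson and Okounkov (\cite{co}) for the plane. In our normalisation, it says that the coefficient of $J_\lambda$ in $W J_\lambda$ is $\omega_\lambda$. In particular, the denominator in~\eqref{average} is
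\begin{equation}
\label{no}
\Tr(q^{\deg} W) = \prod_{j \ge 1} (1 - q^j)^{m (m + b)/\alpha - 1}.
\end{equation}

\paragraph{The Lax operator.}
For $i, i' \ge 0$, set $\mathsf L_{i i'} := \fa_{i' - i}$ if $i \neq i'$, and $\mathsf L_{i i} := b \, i$. For $l \ge 1$, let
\[
N_l := \sum_{i_1, \dots, i_{l - 1} \ge 1} \mathsf L_{0 i_1} \mathsf L_{i_1 i_2} \cdots \mathsf L_{i_{l - 1} 0},
\]
so that $N_1 = 0$. The theorem of Nazarov and Sklyanin (\cite{ns}) says that $J_\lambda$ is an eigenvector of $1 - \sum_l N_l \, u^{-l}$ with the eigenvalue
\begin{equation}
\label{lax}
\frac{u + \ell}{u} \prod_{i = 1}^{\ell} \frac{u + i - 1 - \alpha \lambda_i}{u + i - \alpha \lambda_i}
= \prod_{w \in \lambda} \frac{(u - c(w) - \epsilon_1) (u - c(w) - \epsilon_2)}{(u - c(w)) (u - c(w) - b)},
\end{equation}
where $\ell$ is the length of $\lambda$. (The right hand side telescopes along the rows.)

\subsection{Combinatorial formulas}

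\paragraph{Cayley's formula.}
Summing over all trees $T$ on the vertex set $\{1, \dots, r\}$, $r \ge 1$, we have
\begin{equation}
\label{cayley}
\sum_T \prod_{v = 1}^r s_v^{\deg_T(v)} = s_1 \cdots s_r \, (s_1 + \dots + s_r)^{r - 2}.
\end{equation}

\paragraph{Gauss's formula.}
Set $m_j := m + b$ for $j > 0$ and $m_j := m$ for $j < 0$. For $p \ge 0$, let
\[
\mu_p := \sum_{\substack{j_1, \dots, j_p \in \set Z \setminus \{0\} \\ j_1 + \dots + j_p = 0}} \frac{m_{j_1}}{j_1} \cdots \frac{m_{j_p}}{j_p}.
\]
We claim that these sums converge absolutely and that
\begin{equation}
\label{gauss}
S_m(s) := \sum_{p \ge 0} \mu_p \frac{s^p}{p!} = \frac{\Gamma(1 - s b)}{\Gamma(1 + s m) \, \Gamma(1 - s m - s b)}.
\end{equation}
Indeed, for $\abs A + \abs B < 1$, Gauss's evaluation of the hypergeometric series at $1$ gives
\[
[x^0] \exp\Big(A \sum_{j \ge 1} \frac{x^j}{j} + B \sum_{j \ge 1} \frac{x^{-j}}{j}\Big)
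= {}_2F_1(A, B; 1; 1) = \frac{\Gamma(1 - A - B)}{\Gamma(1 - A) \, \Gamma(1 - B)}.
\]
For $A, B > 0$, all terms of the expanded left hand side are positive, which proves the absolute convergence. The choice $A = s (m + b)$, $B = - s m$ yields~\eqref{gauss}.

\section{The Hilbert schemes of points on the affine plane}

\subsection{Paths and traces}

In this subsection, we keep the assumption $(\epsilon_1, \epsilon_2) = (\alpha, -1)$ with $\alpha > 0$.

\paragraph{A sum over closed paths.}
We regard $M_k$ as the operator on $\Lambda$ with $M_k J_\lambda = M_k(\lambda) J_\lambda$. By~\eqref{moments} and~\eqref{lax}, we have $-\log(1 - \sum_l N_l \, u^{-l}) = \sum_{k \ge 1} M_k \, u^{-k}/k$. Differentiating, we get
\begin{equation}
\label{newton}
M_k = \sum_{p \ge 1} \, \sum_{l_1 + \dots + l_p = k} l_1 \, N_{l_1} \cdots N_{l_p} \qquad \text{for $k \ge 1$.}
\end{equation}

Let $j = (j_1, \dots, j_k)$ be a sequence of real numbers with sum zero. For $1 \le t \le k$, we set $\sigma_t := j_1 + \dots + j_t$ and call
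\[
H_t(j) := \sigma_t - \min_{t'} \sigma_{t'}
\]
the \emph{height} at $t$. Let $\rho = \rho(j)$ be the largest index with $H_\rho(j) = 0$. Then
\begin{equation}
\label{paths}
M_k = \sum_{\substack{j \in \set Z^k \\ j_1 + \dots + j_k = 0}} \Big(\prod_{t \colon j_t = 0} b \, H_t(j)\Big) \,
\fa_{j_{\rho + 1}} \cdots \fa_{j_k} \, \fa_{j_1} \cdots \fa_{j_\rho}.
\end{equation}
To see this, note that~\eqref{newton} is a sum over the paths of $k$ steps in $\set N_0$ from $0$ to $0$, in which one of the $l_1$ steps up to the first return to $0$ is marked. Reading the steps cyclically, beginning with the marked one, is a bijection onto the sequences $j$. Its inverse reads $j$ cyclically, beginning at $\rho + 1$.

A term of~\eqref{paths} vanishes on all symmetric functions whose degree is less than its maximal height. So the sum is finite in each degree.

\paragraph{Wick's rule.}
For an operator $O$, set $\varphi(O) := \Tr(q^{\deg} W O)/\Tr(q^{\deg} W) \in \set C[[q]]$. Calculating the traces in the basis $(J_\lambda)$, we find
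\[
\av{M_{k_1} \cdots M_{k_r}} = \varphi(M_{k_1} \cdots M_{k_r}).
\]

Let $j \neq 0$. We have $W \fa_j = (\fa_j + m_j) W$ and $q^{\deg} \fa_j = q^j \, \fa_j \, q^{\deg}$. The cyclicity of the trace thus gives $\varphi(\fa_j O) = m_j \, \varphi(O) + q^j \varphi(O \fa_j)$, that is,
\begin{equation}
\label{wick}
\varphi(\fa_j O) = \frac{m_j}{1 - q^j} \, \varphi(O) + \frac{q^j}{1 - q^j} \, \varphi([O, \fa_j]).
\end{equation}
By induction, the value of $\varphi$ on a word in the $\fa_j$, $j \neq 0$, is a sum over all ways of pairing off some of its letters. An unpaired $\fa_j$ contributes the factor $m_j/(1 - q^j)$. A pair consists of a letter $\fa_j$ and a later letter $\fa_{-j}$, and contributes the factor $\alpha \, j \, q^j/(1 - q^j)$.

\subsection{The expansion into diagrams}

\paragraph{Diagrams.}
Fix $k_1, \dots, k_r \ge 0$ with sum $k$. The \emph{positions} at the \emph{vertex} $v \in \{1, \dots, r\}$ are the $(v, t)$ with $1 \le t \le k_v$. A \emph{diagram} $D$ divides the $k$ positions into \emph{flats}, \emph{singles} and two-element sets called \emph{edges}. If their numbers are $n_f$, $n_s$ and $n_e$, then $k = n_f + n_s + 2 n_e$.

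The edges define a graph on the $r$ vertices, which may have loops and multiple edges. We call $D$ \emph{connected} if this graph is connected. A \emph{bridge} is an edge whose removal disconnects it.

\paragraph{Labellings.}
Let $U_D$ be the space of those real functions on the positions that vanish on the flats, have opposite values at the two ends of each edge, and have sum zero at each vertex. A \emph{labelling} of $D$ is an integral element $j \in U_D$ that vanishes only on the flats.

An element of $U_D$ defines heights and an index $\rho$ at each vertex. We order the positions first by their vertex, and at the vertex $v$ by $\rho + 1, \dots, k_v, 1, \dots, \rho$. The \emph{label of an edge} is the value at its earlier end. The \emph{weight} of a labelling is
\begin{equation}
\label{weight}
\prod_{\text{flats}} b \, H \; \prod_{\text{edges}} \frac{\alpha \, j \, q^j}{1 - q^j} \; \prod_{\text{singles}} \frac{m_j}{1 - q^j},
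\end{equation}
where $H$ is the height of the flat and $j$ is the label of the edge or single in question. By $G_D$ we denote the sum of the weights of all labellings of $D$.

Let $\tau(j)$ be the sum of the positive labels of edges plus the sum of the positive labels of singles. The labels of the singles add up to zero. Therefore the weight is divisible by $q^{\tau(j)}$. Every height is a partial sum of the values of $j$ in the order just defined, and so lies between $0$ and $\tau(j)$. Every value of $j$ is a difference of two heights. Hence
\begin{equation}
\label{heightbound}
0 \le H \le \tau(j) \quad \text{for all heights $H$,} \qquad \text{and} \qquad \|j\|_\infty \le \tau(j).
\end{equation}
In particular, $G_D$ is a well-defined power series in $q$.

\paragraph{The general formula.}
By~\eqref{paths} and Wick's rule, $\av{M_{k_1} \cdots M_{k_r}}$ is the sum of the $G_D$ over all diagrams. As $G_D$ is the product of the corresponding sums for the connected components of $D$, it follows from~\eqref{cumulant} that
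\begin{equation}
\label{expansion}
\av{M_{k_1}; \ldots; M_{k_r}} = \sum_{D \text{ connected}} G_D.
\end{equation}
On both sides, the coefficients of the powers of $q$ are rational functions of $(\epsilon_1, \epsilon_2, m)$, homogeneous of degree $k$. Thus~\eqref{expansion} holds identically, and from now on the three parameters are arbitrary.

A connected diagram has at least $r - 1$ edges. So we can write
\begin{equation}
\label{divisible}
\av{M_{k_1}; \ldots; M_{k_r}} = (\epsilon_1 \epsilon_2)^{r - 1} \, C_{k_1, \dots, k_r}(\epsilon_1, \epsilon_2, m),
\end{equation}
where $C_{k_1, \dots, k_r}$ is a polynomial in $\alpha$, $b$ and $m$ with coefficients in $\set Q[[q]]$.

\section{The proofs}

\subsection{Preparations}

\paragraph{An estimate.}
Let $D$ be a connected diagram, and let $d := n_e - r + 1$ be the first Betti number of its graph. Set $g(x) := x/(e^x - 1)$, with $g(0) = 1$. We define a function on $U_D$ by
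\[
\Omega(x) := \prod_{\text{flats}} b \, H \; \prod_{\text{edges}} \alpha \, g(x),
\]
with the same conventions as in~\eqref{weight}. Let $q = e^{-h}$ with $0 < h \le 1$. As the labels of the singles add up to zero, we have
\begin{equation}
\label{scaled}
h^{k - r + 1} \, G_D = h^d \sum_j \Omega(h j) \prod_{\text{singles}} \frac{h \, m_j}{2 \sinh(h j/2)}.
\end{equation}

For real $x$, the inequality $\abs x/(1 - e^{-\abs x}) \le 1 + \abs x$ gives
\[
g(x) \le (1 + \abs x) \, e^{-\max(x, 0)} \qquad \text{and} \qquad \frac{x}{2 \sinh(x/2)} \le (1 + \abs x) \, e^{-\abs x/2}.
\]
By~\eqref{heightbound}, the summand in~\eqref{scaled} is therefore bounded in absolute value by
\begin{equation}
\label{majorant}
C \, (1 + h \tau(j))^k \, e^{- h \tau(j)} \prod_{\text{singles}} \frac 1 {\abs j}
\; \le \; C' \, e^{- h \|j\|_\infty/2} \prod_{\text{singles}} \frac 1 {\abs j},
\end{equation}
with constants that depend neither on $h$ nor on $j$.

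Choose a spanning tree of the graph. Given the values on the singles, with sum zero, an element of $U_D$ is determined by $d$ free coordinates, namely its values at one end of each edge outside the tree. It is integral if and only if all these data are. Summing over the free coordinates first, and then using the absolute convergence of the $\mu_p$, we see that~\eqref{scaled} converges absolutely and is bounded uniformly in $h$.

If we fix the signs of the labels of the singles, the corresponding part of $G_D$ is a monomial in $\alpha$, $b$, $m + b$ and $-m$ times a power series with non-negative coefficients. Our estimate applies to each of these power series. Hence the coefficients of $C_{k_1, \dots, k_r}$ converge in the unit disc and are
\begin{equation}
\label{bound}
O(h^{-(k - r + 1)}) \qquad \text{uniformly on the circle $\abs q = e^{-h}$.}
\end{equation}

\paragraph{Continuity.}
Let $V_D \subset U_D$ be the subspace of the functions that vanish on the singles. It is the cycle space of the graph and has dimension $d$. The function $\Omega$ may jump where one of the indices $\rho$ does. We claim, however, that $\Omega$, as a function on $U_D$, is continuous at almost every point of $V_D$.

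Outside finitely many proper subspaces, a point $x \in V_D$ has the following property: whenever two partial sums $\sigma_t$ and $\sigma_{t'}$ at a vertex agree at $x$, they agree on all of $V_D$. Suppose that $t < t'$ both have height zero at such a point. The function with the values $\pm 1$ on a given loop and $0$ elsewhere lies in $V_D$. So no loop has exactly one end in $\{t + 1, \dots, t'\}$. Consequently, reading the vertex cyclically from $t + 1$ or from $t' + 1$ puts the two ends of each loop in the same order.

At points of $U_D$ near $x$, the index $\rho$ is one of the indices of height zero at $x$. Thus the earlier end of each edge is constant near $x$. As the heights are continuous, the claim follows.

\paragraph{The integrals.}
We normalise the Lebesgue measure on $V_D$ by the lattice of integral points and set
\[
\nu_D := \int_{V_D} \Omega.
\]
This number does not depend on $m$. We have just seen that, almost everywhere, $\rho$ may be replaced by any index of height zero. Therefore positions on which $V_D$ vanishes can be deleted without affecting the other factors of $\Omega$. This has two consequences.
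\begin{enumerate}
\item[(a)] The number $\nu_D$ does not change if the singles are deleted from $D$.
\item[(b)] If deleting the two ends of a bridge splits $D$ into $D'$ and $D''$, then $\nu_D = \alpha \, \nu_{D'} \, \nu_{D''}$. Indeed, $V_D = V_{D'} \times V_{D''}$, and the bridge contributes the factor $\alpha \, g(0) = \alpha$.
\end{enumerate}
Here the remaining vertices and positions keep their order. For one vertex without positions, we have $\nu_D = 1$.

\paragraph{The limit of one diagram.}
Fix the labels of the singles in~\eqref{scaled}. The label of a bridge is then constant: up to sign, it is the sum of the labels of the singles on one side of it. If this sum is zero for some bridge, there is no labelling.

Otherwise, the only condition on the $d$ free coordinates is that the other edges have non-zero labels. This excludes finitely many hyperplanes. The sum over the free coordinates is then a Riemann sum of mesh $h$, taken along a translate of $V_D$ that tends to $V_D$. By the continuity shown above and by~\eqref{majorant}, it tends to $\nu_D \prod m_j/j$. A second application of dominated convergence, now to the labels of the singles, yields
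\begin{equation}
\label{limit}
\lim_{h \to 0^+} h^{k - r + 1} \, G_D = \nu_D \, {\sum}' \prod_{\text{singles}} \frac{m_j}{j}.
\end{equation}
The sum runs through the non-zero integral labels of the singles that have total sum zero and give each bridge a non-zero label.

\paragraph{Summing over the diagrams.}
We want to calculate the formal power series
\[
F_r(s_1, \dots, s_r) := \sum_{k_1, \dots, k_r \ge 0} \frac{s_1^{k_1} \cdots s_r^{k_r}}{k_1! \cdots k_r!} \,
\lim_{h \to 0^+} h^{k - r + 1} \av{M_{k_1}; \ldots; M_{k_r}}.
\]

We remove the conditions on the bridges in~\eqref{limit} by inclusion and exclusion. This gives a sum over all sets $E$ of bridges, with the sign $(-1)^{\abs E}$, in which the bridges in $E$ are required to have the label zero. Deleting their ends splits $D$ into connected diagrams $D_B$, whose vertex sets $B$ form a set partition $\cB$. The set $E$ forms a tree on $\cB$, and the requirement says that the labels of the singles of each $D_B$ add up to zero. By~(b), the contribution of $(D, E)$ is
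\[
(-\alpha)^{\abs\cB - 1} \prod_{B \in \cB} \nu_{D_B} \, \mu_{n_s(D_B)}.
\]

For a non-empty set $B$ of vertices, let
\[
Q_B := \sum_D \nu_D \prod_{v \in B} \frac{s_v^{k_v}}{k_v!},
\]
where $D$ runs through the connected diagrams on $B$ without singles, with arbitrary numbers $k_v \ge 0$ of positions. This series does not depend on $m$.

The pair $(D, E)$ is recovered from $\cB$, the tree on $\cB$ and such diagrams on the blocks by inserting the singles and the ends of the edges of the tree. At a vertex $v$ with $k_v$ positions, one can insert $p_v$ singles and $e_v$ distinguishable ends in $(k_v + p_v + e_v)!/(k_v! \, p_v!)$ ways. In the generating series, this multiplies $s_v^{k_v}/k_v!$ by $s_v^{e_v} s_v^{p_v}/p_v!$. By~(a), the singles in a block $B$ thus contribute the factor
\[
\sum_{(p_v)_{v \in B}} \mu_{\sum p_v} \prod_{v \in B} \frac{s_v^{p_v}}{p_v!} = S_m(s_B).
\]
Each end of an edge of the tree that lies in $B$ contributes the factor $s_B$. Summing over the trees by~\eqref{cayley}, we arrive at
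\begin{equation}
\label{structure}
F_r = \sum_{\cB} (-\alpha)^{\abs\cB - 1} \, (s_1 + \dots + s_r)^{\abs\cB - 2} \prod_{B \in \cB} s_B \, S_m(s_B) \, Q_B.
\end{equation}

\paragraph{The specialisation to $m = -\epsilon_1$.}
We claim that
\begin{equation}
\label{qformula}
S_{-\epsilon_1}(s_B) \, Q_B = \alpha^{\abs B - 1} \, s_B^{\abs B - 2} \prod_{v \in B} s_v.
\end{equation}
For $m = -\epsilon_1$, we know from~\eqref{trivial} that $F_1 = 1$ and that $F_r = 0$ for $r \ge 2$. In~\eqref{structure}, the set partition with the single block $B = \{1, \dots, r\}$ contributes $S_{-\epsilon_1}(s_B) \, Q_B$, and all other terms involve only smaller blocks. So these equations determine the left hand side of~\eqref{qformula} recursively, and it suffices to show that the right hand side satisfies them.

By~\eqref{cayley}, the right hand side is a sum over the trees on $B$. A tree on each block, together with a tree on $\cB$ whose edges have their ends at chosen vertices, is the same as a tree $T$ on $\{1, \dots, r\}$ with a subset $E$ of its edges. After the substitution, \eqref{structure} therefore becomes
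\[
\alpha^{r - 1} \sum_T \prod_{v = 1}^r s_v^{\deg_T(v)} \sum_{E} (-1)^{\abs E}.
\]
This is $1$ for $r = 1$ and $0$ for $r \ge 2$, which proves the claim.

\paragraph{Returning to general $m$.}
By~\eqref{gauss}, we have
\begin{equation}
\label{rdef}
R(s) := \frac{S_m(s)}{S_{-\epsilon_1}(s)} = \frac{\Gamma(1 - s \epsilon_1) \, \Gamma(1 - s \epsilon_2)}{\Gamma(1 + s m) \, \Gamma(1 - s m - s b)}.
\end{equation}
Inserting~\eqref{qformula} into~\eqref{structure} gives $F_r = (\epsilon_1 \epsilon_2)^{r - 1} \, \cE_r[R](s_1, \dots, s_r)$. In view of~\eqref{divisible}, this means that
\begin{equation}
\label{plane}
\lim_{h \to 0^+} h^{k - r + 1} \, \frac{C_{k_1, \dots, k_r}(\epsilon_1, \epsilon_2, m)}{k_1! \cdots k_r!}
= [s_1^{k_1} \cdots s_r^{k_r}] \, \cE_r[R](s_1, \dots, s_r).
\end{equation}
Both sides are polynomials of bounded degree in $\alpha$, $b$ and $m$, so the convergence holds coefficient by coefficient.

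For $(\epsilon_1, \epsilon_2, m) = (1, -1, 0)$, we have $\omega_\lambda = 1$ and $R(s) = \pi s/\sin \pi s$. This is the case treated in~\cite{eo}.

\subsection{The proof of the theorem and the corollaries}

\paragraph{The proof of the theorem.}
We first show the exact formula
\begin{equation}
\label{global}
\av{I_{k_1}(\gamma_1); \ldots; I_{k_r}(\gamma_r)}
= \frac{(-1)^k}{k_1! \cdots k_r!} \int_X \gamma_1 \cdots \gamma_r \, C_{k_1, \dots, k_r}(x_1, x_2, 1).
\end{equation}

Assume that $X$ is toric, and lift the $\gamma_i$ to equivariant classes. A fixed point of $X^{[n]}$ consists of one partition $\lambda_p$ for each fixed point $p$ of $X$. Its weight in the localisation formula is $\prod_p \omega_{\lambda_p}$, where the factor for $p$ is formed with $m = 1$ and the tangent weights $\epsilon_{1, p}$, $\epsilon_{2, p}$. The class $I_k(\gamma)$ restricts there to
\[
\sum_p \frac{\gamma|_p}{\epsilon_{1, p} \, \epsilon_{2, p}} \, \frac{(-1)^k M_k(\lambda_p)}{k!}.
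\]
The $\lambda_p$ are independent. By~\eqref{divisible}, the equivariant cumulant is therefore
\[
\frac{(-1)^k}{k_1! \cdots k_r!} \sum_p \frac{(\gamma_1 \cdots \gamma_r)|_p \; C_{k_1, \dots, k_r}(\epsilon_{1, p}, \epsilon_{2, p}, 1)}{\epsilon_{1, p} \, \epsilon_{2, p}}.
\]
This is the localisation formula for the right hand side of~\eqref{global}. Setting the equivariant parameters to zero, we obtain~\eqref{global} for toric surfaces and all $k_i \ge 0$.

Now let $X$ be arbitrary. For $l \ge 0$ and a class $\gamma$ with components $\gamma^{(d)} \in H^{2d}(X, \set Q)$, set
\[
\tilde I_l(\gamma) := I_{l + 2}(\gamma^{(0)}) + I_{l + 1}(\gamma^{(1)}) + I_l(\gamma^{(2)}).
\]
The Grothendieck--Riemann--Roch theorem gives
\begin{equation}
\label{grr}
\ch_l(L^{[n]}) = \delta_{l, 0} \, \chi(X, L) - \tilde I_l(\ch(L) \, \td(X)).
\end{equation}
Summing~\eqref{global} over the components, we get a formula for $\langle\tilde I_{l_1}(\gamma_1); \ldots; \tilde I_{l_r}(\gamma_r)\rangle$ that we have to verify. For $\gamma_i = \ch(L_i) \, \td(X)$, both of its sides are universal linear forms in the numbers~\eqref{numbers}. For the left hand side, this follows from~\eqref{grr} and the universality theorem.

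The two forms agree on $\set P^1 \times \set P^1$ with trivial bundles and on $\set P^2$ with arbitrary line bundles. The vectors~\eqref{numbers} of these examples span the whole space, so the forms coincide. Furthermore, the classes $\ch(L) \, \td(X)$ span the space of algebraic classes of $X$. By multilinearity, the formula holds for all algebraic $\gamma_i$. Taking them homogeneous, we obtain~\eqref{global} for all $k_i \ge 2$.

The convergence for $\abs q < 1$ now follows from~\eqref{bound}, and the limit is given by~\eqref{plane}. The sign $(-1)^k$ amounts to the substitution $s_i = -z_i$. In each term of $\cE_r[R]$, the factor in front of $\prod_B R(z_B)$ is homogeneous of the even degree $2r - 2$. Moreover, $R(-z) = \Gamma_X(z)$ for $(\epsilon_1, \epsilon_2, m) = (x_1, x_2, 1)$. This gives the formula of the theorem.

Finally, Euler's constant cancels from the logarithm of $\Gamma_X$, and we have
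\begin{equation}
\label{loggamma}
\log \Gamma_X(z) = \sum_{j \ge 2} \frac{\zeta(j)}{j} \, (-z)^j \left(x_1^j + x_2^j - (-1)^j - (1 + c_1)^j\right).
\end{equation}
So the limit is a polynomial in the $\zeta(j)$ of weight $k - (2r - 2)$, and the theorem is proved.

\paragraph{The proof of the first corollary.}
By the theorem, the term of~\eqref{cumulant} that belongs to $\cB$ is $O(h^{-k + r - \abs\cB})$. Only the partition into singletons contributes to the order $h^{-k}$, and so
\begin{equation}
\label{product}
\lim_{h \to 0^+} h^k \av{I_{k_1}(\gamma_1) \cdots I_{k_r}(\gamma_r)} = \prod_{i = 1}^r \, [z^{k_i}] \int_X \gamma_i \, \Gamma_X(z).
\end{equation}
The class $I_0(\gamma)$ is a constant, and $I_1(\gamma) = 0$. By~\eqref{grr}, the class $\ch_l(L^{[n]}) + I_{l + 2}(1)$ is thus a linear combination of $1$ and of classes $I_k(\gamma)$ with $2 \le k \le l + 1$. Hence the corollary holds with $w_l = - [z^{l + 2}] \int_X \Gamma_X(z)$.

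It remains to expand~\eqref{loggamma} up to the cohomological degree four:
\[
\log \Gamma_X(z) = \log \frac{\sin \pi z}{\pi z} - z \, \Psi(z) \, c_1 + z^2 \left(\frac{\zeta(2) - \Psi'(z)}{2} \, c_1^2 - \zeta(2) \, x_1 x_2\right).
\]
Exponentiating and integrating over $X$ gives the series in the corollary.

\paragraph{The proof of the second corollary.}
Set $f(q) := \av{I_{k_1}(\gamma_1) \cdots I_{k_r}(\gamma_r)}$, and let $\ell$ be the limit~\eqref{product}. By~\eqref{bound} and~\eqref{global}, we have $f(q) = O(h^{-k})$ on the circle $\abs q = e^{-h}$. So the functions $y \mapsto (h y)^k f(e^{-h y})$ are locally uniformly bounded on the right half plane as $h \to 0^+$. They tend to $\ell$ on the positive real axis. By Vitali's theorem, they tend to $\ell$ locally uniformly.

Now let $h := \sqrt{\zeta(2) \, \chi/n}$ and $q = e^{-h (1 + i u)}$ with $\abs u \le \pi/h$. Cauchy's formula gives
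\[
h^k \, \frac{[q^n] (Z f)}{[q^n] Z} = \frac{\int h^k f(q) \, N(u) \, du}{\int N(u) \, du},
\qquad
N(u) := \frac{Z(q) \, q^{-n}}{Z(e^{-h}) \, e^{n h}}.
\]
For $\abs u \le 1$, the transformation law of the Dedekind eta function yields
\[
N(u) = (1 + i u)^{\chi/2} \exp\left(- \frac{\zeta(2) \, \chi}{h} \, \frac{u^2}{1 + i u}\right) (1 + O(h)).
\]
For $\abs u \ge 1$, we compare the series $\log Z(q) = \chi \sum_j q^j/(j \, (1 - q^j))$ term by term with the one for $\log Z(\abs q)$. The term $j = 1$ alone gives
\[
\log \abs{N(u)} \le - \chi \abs q \left(\frac 1 {1 - \abs q} - \frac 1 {\abs{1 - q}}\right) \le - \frac \kappa h
\]
for some $\kappa > 0$ and all small $h$.

Thus $\int N$ and $\int \abs N$ are both asymptotic to the same positive multiple of $\sqrt h$, and the integral of $\abs N$ outside any fixed neighbourhood of $0$ is exponentially small. The function $h^k f(q)$ is bounded, and it tends to $\ell \, (1 + i u)^{-k}$ locally uniformly in $u$. So the quotient tends to $\ell$, as was to be shown.

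\section{Addendum}

\subsection{The Nekrasov--Okounkov measure with a Jack parameter}

\paragraph{The measure.}
Let $\alpha > 0$, $\xi > -\alpha$ and $q = e^{-h}$. Consider the random partition $\lambda$ whose probability is proportional to
\[
q^{\abs\lambda} \prod_{w \in \lambda} \left(1 + \frac{\xi}{(\alpha \, a(w) + l(w) + \alpha) \, (\alpha \, a(w) + l(w) + 1)}\right).
\]
This is the weight in~\eqref{average} for $(\epsilon_1, \epsilon_2) = (\alpha, -1)$ and a complex number $m$ with $m (m + b) = -\xi$. The sum of the weights converges by~\eqref{no}. We describe the shape of $\lambda$ by the distribution of its rescaled contents,
\[
\theta_h := h^2 \sum_{w \in \lambda} \delta_{h \, c(w)}.
\]
For $\xi = 0$, the measure is the uniform one, whose limit shape and fluctuations are classical (\cite{vershik}, \cite{pittel}). For $\alpha = 1$, it is the measure of N.~Nekrasov and A.~Okounkov (\cite{no}), whose limit has been studied by A.~Borodin (\cite{borodin}).

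\paragraph{Theorem.}
Let $R$ be given by~\eqref{rdef}. As $h \to 0^+$, the measure $\theta_h$ converges weakly in probability to the measure $\theta$ with
\[
\int e^{s x} \, d\theta(x) = \frac{R(s) - 1}{\alpha \, s^2} \qquad \text{for small $s$.}
\]
Set $Y_j := \int x^j \, d\theta_h(x)$. Then the $h^{-1/2} (Y_j - \av{Y_j})$, $j \ge 0$, converge jointly in law to centred Gaussian variables, whose covariances $\Sigma_{j, l}$ are given by
\[
\sum_{j, l \ge 0} \Sigma_{j, l} \, \frac{s^j \, t^l}{j! \, l!} = \frac{R(s + t) - R(s) \, R(t)}{\alpha \, s \, t}.
\]

\paragraph{The proof.}
The $M_k(\lambda)$ grow at most polynomially in $\abs\lambda$, so the formal averages~\eqref{average} converge to the expectations. By~\eqref{moments}, we have
\[
\sum_{j \ge 0} Y_j \frac{s^j}{j!} = \frac{h^2}{(e^{h s \alpha} - 1) (1 - e^{-h s})} \sum_{k \ge 2} h^k M_k \frac{s^k}{k!}.
\]
The first factor is $1/(\alpha s^2)$ times a power series in $h s$ with constant term $1$. By~\eqref{plane}, the joint cumulants of order $r$ of the $Y_j$ are thus $O(h^{r - 1})$. The leading terms for $r = 1$ and $r = 2$ are read off from $F_1 = R$ and $F_2 = \alpha \, s_1 s_2 \, (R(s_1 + s_2) - R(s_1) R(s_2))$.

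After the rescaling by $h^{-1/2}$, all cumulants of order $r \ge 3$ tend to zero, which gives the Gaussian limit. In particular, the moments of $\theta_h$ converge in probability. Their limits have an exponential generating series with positive radius of convergence. So they are the moments of a unique measure $\theta$, and the method of moments gives the first statement.

\subsection{Calculations}

\paragraph{The first limits.}
The numbers $w_l$ of the first corollary are linear forms in $\chi$ and $K_X^2$ with the following coefficients:
\[
\begin{array}{|c||c|c|c|c|c|}
\hline
l & 0 & 1 & 2 & 3 & 4 \\
\hline
\chi & \zeta(2) & 0 & - \frac 5 2 \zeta(4) & 0 & \frac{21}{16} \zeta(6) \\
\hline
K_X^2 & 0 & - \zeta(3) & \frac 1 4 \zeta(4) & 2 \zeta(2) \zeta(3) - 2 \zeta(5) & \frac 5 {16} \zeta(6) - \frac 1 2 \zeta(3)^2 \\
\hline
\end{array}
\]

\paragraph{An example.}
We have $c_1(\mathcal O_X^{[n]}) = - \tilde I_1(\td(X))$. For $\chi > 0$, the second corollary therefore gives
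\[
\lim_{n \to \infty} \left(\frac{\pi^2 \chi}{6 n}\right)^{3/2}
\frac{\int_{X^{[n]}} c_1(\mathcal O_X^{[n]}) \, c_{2n - 1}(T_{X^{[n]}})}{\int_{X^{[n]}} c_{2n}(T_{X^{[n]}})} = - \zeta(3) \, K_X^2.
\]

\end{document}
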